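\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Bis}{\mathop{\mathrm{Bis}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\mathscr G}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[Short proofs for groupoid algebras]{Short proofs of Steinberg's theorems on simplicity, primitivity and semiprimitivity of groupoid and inverse semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Steinberg's semiprimitivity and primitivity theorems for ample groupoid algebras, and of his description of the Hausdorff inverse semigroups with a simple contracted algebra. The proofs use no induced modules, sheaves or universal groupoids, and no structure theory of congruence-free inverse semigroups.
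\end{abstract}

\maketitle

\section{Introduction}
The algebra $\Bbbk\G$ of an ample groupoid $\G$, introduced in~\cite{St10}, is a common generalization of group algebras, inverse semigroup algebras and Leavitt path algebras. Steinberg investigated its simplicity, primitivity and semiprimitivity in~\cite{St16}. His main semiprimitivity theorem \cite[Theorem~4.4]{St16} says that $\Bbbk\G$ is semiprimitive if the isotropy group algebras are semiprimitive at a $\Bbbk$-dense set of units. His main theorem on inverse semigroups \cite[Theorem~5.14]{St16} says that a Hausdorff inverse semigroup with zero has a simple contracted algebra over a field exactly when it is congruence-free and tight.

We give simpler proofs of both (Theorems~\ref{t:semiprimitive} and~\ref{t:munn}). Since~\cite{St16} does not single out one main theorem, we also prove its primitivity theorems and its simplicity criterion for groupoid algebras. Each is proved in its original generality.

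Two observations do the work. The first concerns restriction to an isotropy group, $\rho\colon\Bbbk\G\to\Bbbk G_x$. The equation $\rho(qb)=\rho(q)\rho(b)$ holds under a condition on $b$ alone. So we may apply $\rho$ to the equation $qb=q+b$ without knowing anything about the quasi-inverse $q$, and the semiprimitivity theorem follows at once. The proof in~\cite{St16}, which is the simplest we know of, needs the induction functor, the theorem that induction preserves simplicity \cite[Proposition~7.19]{St10}, and a computation in coordinates to obtain faithfulness. All three disappear. Our treatment of primitivity also does without the sheaf representation of modules.

The second observation is that, in a congruence-free inverse semigroup with zero, any two distinct elements are separated by a map $s\mapsto usv$ that kills exactly one of them. Such a map shortens a linear combination of pairwise disjoint elements without destroying it. This gives the inverse semigroup theorem directly. The simplest earlier proof known to us is that of Steinberg and Szak\'acs \cite[Corollary~3.13]{SS}, which already avoids groupoids. It passes through Baird's characterization of congruence-free inverse semigroups, a uniqueness theorem for quasi-fundamental inverse semigroups with $0$-disjunctive semilattice, and a comparison of the singular and tight ideals. Lemmas~\ref{l:shorten} and~\ref{l:disjoint} replace all of these.

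Section~\ref{s:prelim} fixes notation. Section~\ref{s:simple} contains the shortening lemma and the simplicity criterion for groupoid algebras. Section~\ref{s:prim} treats semiprimitivity and then primitivity. Section~\ref{s:inverse}, on inverse semigroups, depends only on Subsection~\ref{ss:inverse} and Lemma~\ref{l:shorten}.

\subsubsection*{Historical note}
The simplicity criterion for Hausdorff groupoids is due to Brown, Clark, Farthing and Sims~\cite{BCFS} over $\mathbb C$, and to~\cite{CE,St16} over any field. Its known proofs are already short. Here it is a by-product of Lemma~\ref{l:shorten}, and apart from that lemma we follow the usual argument. The study of simple contracted algebras was begun by Munn~\cite{Munn78}. It is classical that congruence-free semigroups with zero are disjunctive; see Baird~\cite{Baird}. We borrow from~\cite{SS} the idea of cutting an element down by a small idempotent. Our proof that tightness is necessary is in substance their observation that a cover gives rise to an element of the singular ideal.

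The semiprimitivity theorem extends work of Domanov~\cite{Domanov} and Munn~\cite{Munn82} on inverse semigroups. The partial multiplicativity of $\rho$ is not new; see Demeneghi~\cite{Dem}. Rigby and van den Hove~\cite{RH} study the restrictions of ideals to isotropy groups in the Hausdorff case, and use them to streamline the semiprimeness theorem of~\cite{StPrime}. Lemma~\ref{l:restrict} is a variant of their construction; what we add is its application to quasi-inverses and to primitivity. For the latter we use the standard comaximality method of Formanek~\cite{Formanek}. The proof of Proposition~\ref{p:orbit} is Steinberg's, with neighborhoods in place of stalks.

\section{Groupoids, inverse semigroups and their algebras}\label{s:prelim}
Throughout, $\Bbbk$ is a non-zero commutative ring with unit. Our algebras have local units, so their ring ideals are $\Bbbk$-submodules. The elementary facts recalled in this section can be found in~\cite{Lawson,St10}.

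\subsection{Inverse semigroups}\label{ss:inverse}
Let $S$ be an inverse semigroup with zero, and write $s^*$ for the inverse of $s$. Idempotents of $S$ commute. The natural partial order is given by $s\leq t$ if $s=ts^*s$; equivalently, $s$ is obtained from $t$ by multiplying on either side by idempotents. It is compatible with products and inversion. The \emph{contracted algebra} $\Bbbk_0S$ has basis $S\setminus\{0\}$ and the product of $S$, the zero of $S$ being identified with that of the algebra. We write $\supp a$ for the set of basis elements occurring in $a\in\Bbbk_0S$.

Call $s,t\in S$ \emph{disjoint} if $0$ is their only common lower bound. In that case $usv$ and $utv$ are also disjoint, for all $u,v\in S$. Indeed, $w\leq usv,utv$ gives $u^*wv^*\leq s,t$, and so $w=u(u^*wv^*)v=0$.

One calls $S$ \emph{congruence-free} if it has exactly two congruences. It is \emph{disjunctive} if, whenever $s\neq t$, there are $u,v\in S$ such that exactly one of $usv$ and $utv$ is $0$. The first property implies the second. Indeed, the relation
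\[s\equiv t\quad\text{if, for all $u,v\in S$,}\quad usv=0\iff utv=0\]
is a congruence. It is not universal, since $s^*ss^*\neq0$ for $s\neq0$, and so it is equality.

\subsection{Ample groupoids}
An \emph{ample groupoid} is a non-empty topological groupoid $\G$ whose domain and range maps $\dom,\ran$ are local homeomorphisms and whose unit space $\G\skel0$ is Hausdorff with a basis of compact open sets. The arrow space need not be Hausdorff; when it is, we call $\G$ \emph{Hausdorff}. Neighborhoods of units are always taken in the open set $\G\skel0$.

Let $\Bis_c(\G)$ be the set of compact open sets of arrows on which $\dom$ and $\ran$ are injective. It is a basis for the topology. It is also an inverse semigroup under setwise product, with $U^*=\{g\inv\mid g\in U\}$. Its zero is $\emptyset$, its order is inclusion, and its idempotents are the compact open subsets of $\G\skel0$.

We write $G_x$ for the isotropy group of a unit $x$ and $\mathcal O_x$ for its orbit. The groupoid is \emph{minimal} if every orbit is dense. It is \emph{effective} if every open set on which $\dom=\ran$ consists of units.

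\subsection{Groupoid algebras}
The algebra $\Bbbk\G$ is the span of the characteristic functions $\chi_U$, for $U\in\Bis_c(\G)$, with the product
\[(ab)(g)=\sum_{\dom(h)=\dom(g)}a(gh\inv)b(h).\]
Each of its elements is non-zero on only finitely many arrows with a given domain. One has $\chi_U\chi_V=\chi_{UV}$. Moreover, $(\chi_Ua\chi_V)(kgh)=a(g)$ if $k\in U$, $h\in V$ and $kgh$ is defined, and $(\chi_Wa)(g)=\chi_W(\ran(g))a(g)$ if $W\subseteq\G\skel0$.

\begin{Lemma}\label{l:local}
Let $L$ be a left ideal of $\Bbbk\G$. If each unit has a compact open neighborhood $W$ with $\chi_W\in L$, then $L=\Bbbk\G$.
\end{Lemma}
\begin{proof}
Given $U\in\Bis_c(\G)$, cover $\dom(U)$ by such neighborhoods $W_1,\dots,W_n$. The sets $U_i=U(W_i\setminus\bigcup_{j<i}W_j)$ partition $U$, and so $\chi_U=\sum_i\chi_{U_i}\chi_{W_i}\in L$.
\end{proof}

\section{Simplicity of groupoid algebras}\label{s:simple}
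We begin with the shortening lemma, which serves for both groupoids and inverse semigroups.

\begin{Lemma}\label{l:shorten}
Let $S$ be a disjunctive inverse semigroup with zero. Suppose that an ideal $I$ of $\Bbbk_0S$ contains an element $a\neq0$ whose support consists of pairwise disjoint elements. Then $ce\in I$ for some $c\in\Bbbk\setminus\{0\}$ and some non-zero idempotent $e\in S$.
\end{Lemma}
\begin{proof}
Choose such an element $a=\sum_{i=1}^nc_is_i$ with $n=|\supp a|$ least. If $n\geq2$, take $u,v\in S$ with exactly one of $us_1v$ and $us_2v$ equal to $0$. The elements $us_iv$ are pairwise disjoint, so those that are non-zero are distinct. Thus $uav\in I$ is an element of the same kind with between $1$ and $n-1$ terms, a contradiction. Hence $n=1$, and $c_1s_1^*s_1=s_1^*a\in I$.
\end{proof}

Taking $S=\Bis_c(\G)$ gives the uniqueness theorem.

\begin{Prop}\label{p:unique}
If $\G$ is an effective Hausdorff ample groupoid, then each non-zero ideal $I$ of $\Bbbk\G$ contains an element $c\chi_V\neq0$ with $c\in\Bbbk$ and $V\subseteq\G\skel0$ compact open.
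\end{Prop}
\begin{proof}
For $U\in S=\Bis_c(\G)$, the set $\Gamma(U)=\{(\ran(g),\dom(g))\mid g\in U\}$ is compact, and hence closed in $\G\skel0\times\G\skel0$. If $\Gamma(U)=\Gamma(V)$, then $V^*U$ consists of units by effectiveness, which forces $U=V$. So if $U\neq V$, some compact open rectangle $P\times Q$ meets exactly one of $\Gamma(U)$ and $\Gamma(V)$. Then exactly one of $PUQ$ and $PVQ$ is empty. Thus $S$ is disjunctive.

As $\G$ is Hausdorff, $S$ is closed under intersections and set differences. Each element of $I$ is therefore a linear combination of characteristic functions of pairwise disjoint members of $S$. Now apply Lemma~\ref{l:shorten} to the preimage of $I$ under the homomorphism $\Bbbk_0S\to\Bbbk\G$ sending $U$ to $\chi_U$.
\end{proof}

\begin{Thm}[{\cite[Theorem~3.5]{St16}}]\label{t:simple}
Let $\Bbbk$ be a field. An ample groupoid $\G$ for which $\Bbbk\G$ is simple is effective and minimal. Conversely, $\Bbbk\G$ is simple whenever $\G$ is effective, minimal and Hausdorff.
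\end{Thm}
\begin{proof}
For each orbit $\mathcal O$, the formula $a\cdot y=\sum_{\dom(g)=y}a(g)\ran(g)$ defines a non-zero action of $\Bbbk\G$ on the vector space with basis $\mathcal O$. If $\Bbbk\G$ is simple, this action is faithful. Then $\mathcal O$ meets every non-empty compact open $V\subseteq\G\skel0$, since otherwise $\chi_V$ acts as zero. Also, if $\dom=\ran$ on $U\in\Bis_c(\G)$, then $\chi_U$ and $\chi_{\dom(U)}$ act alike, and so $U=\dom(U)$. Thus $\G$ is minimal and effective.

For the converse, a non-zero ideal contains some $\chi_V$ as in Proposition~\ref{p:unique}. Given a unit $x$, minimality provides $U\in\Bis_c(\G)$ containing an arrow from $x$ into $V$. Then $U^*VU$ is a neighborhood of $x$ whose characteristic function lies in the ideal, and Lemma~\ref{l:local} applies.
\end{proof}

\section{Primitivity and semiprimitivity}\label{s:prim}
A simple left module $M$ over a ring $R$ is required to satisfy $RM\neq0$. The ring is \emph{primitive} if some simple module is faithful. It is \emph{semiprimitive} if its Jacobson radical $J(R)$ is zero or, equivalently, some semisimple module is faithful. We use the textbook description of the radical, valid with or without a unit \cite[Chapter~I]{Jacobson}: $J(R)$ is the largest ideal each of whose elements $b$ satisfies $qb=q+b$ for some $q\in R$.

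In this section $\G$ is an arbitrary ample groupoid and $A=\Bbbk\G$. As in~\cite{St16}, a set $X\subseteq\G\skel0$ is \emph{$\Bbbk$-dense} if no non-zero element of $A$ vanishes on $\dom\inv(X)$. Considering characteristic functions of compact open sets of units shows that such a set is dense.

\subsection{Semiprimitivity}
Given a unit $x$, let $\rho\colon A\to\Bbbk G_x$ be the linear map $\rho(a)=\sum_{g\in G_x}a(g)g$, and put
\[B=\{b\in A\mid b(g)=0\text{ whenever }\dom(g)=x\neq\ran(g)\}.\]
For an ideal $I$ of $A$, put $I_x=\rho(I\cap B)$.

\begin{Lemma}\label{l:restrict}
Let $I$ be an ideal of $A$.
\begin{enumerate}
\item $\rho(ab)=\rho(a)\rho(b)$ for all $a\in A$ and $b\in B$.
\item $I_x$ is an ideal of $\Bbbk G_x$.
\item If $I_x=0$, then every element of $I$ vanishes on $\dom\inv(\mathcal O_x)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $b\in B$ and $\dom(g)=x$, then $(ab)(g)=\sum_{h\in G_x}a(gh\inv)b(h)$. Taking $g\in G_x$ gives (1), and taking $g\notin G_x$ shows that $B$ is a subalgebra. If $U\in\Bis_c(\G)$ contains $g\in G_x$, then $\chi_U\in B$ and $\rho(\chi_U)=g$. So $\rho|_B$ is a surjective homomorphism, which gives (2).

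For (3), let $a\in I$ and $\dom(g)\in\mathcal O_x$. Take an arrow $h$ from $x$ to $\dom(g)$, and take $U,V\in\Bis_c(\G)$ with $(gh)\inv\in U$ and $h\in V$. Then $a'=\chi_Ua\chi_V$ has $a'(x)=a(g)$. It is non-zero on finitely many arrows with domain $x$. Choose a compact open neighborhood $W$ of $x$ containing none of their ranges other than $x$. Then $\chi_Wa'\in I\cap B$, so its value $a(g)$ at $x$ is zero.
\end{proof}

\begin{Thm}[{\cite[Theorem~4.4]{St16}}]\label{t:semiprimitive}
Let $\G$ be any ample groupoid and $\Bbbk$ any commutative ring with unit. If $\Bbbk G_x$ is semiprimitive for all $x$ in a $\Bbbk$-dense set $X$, then $\Bbbk\G$ is semiprimitive.
\end{Thm}
\begin{proof}
Let $J=J(A)$ and let $x$ be a unit. For $b\in J\cap B$, choose $q\in A$ with $qb=q+b$. Then $\rho(q)\rho(b)=\rho(q)+\rho(b)$. Since $J_x$ is an ideal, it follows that
\begin{equation}\label{e:radical}
J_x\subseteq J(\Bbbk G_x).
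\end{equation}
Thus $J_x=0$ for $x\in X$. By Lemma~\ref{l:restrict}(3), every element of $J$ vanishes on $\dom\inv(X)$, and so $J=0$.
\end{proof}

We record two consequences, both from~\cite{St16}.

\begin{Cor}
The algebra $\Bbbk\G$ is semiprimitive in each of the following cases.
\begin{enumerate}
\item $\Bbbk$ is a field of characteristic $0$ containing an element transcendental over $\mathbb Q$.
\item $\Bbbk$ is semiprimitive and $\G$ is effective and Hausdorff.
\end{enumerate}
\end{Cor}
\begin{proof}
In case (1), all group algebras over $\Bbbk$ are semiprimitive by Amitsur's theorem~\cite{Amitsur}, so we may take $X=\G\skel0$. In case (2), if $J(A)\neq0$, then it contains some $c\chi_V\neq0$ as in Proposition~\ref{p:unique}. For $x\in V$, \eqref{e:radical} gives $c\cdot1\in J(\Bbbk G_x)$. Applying the augmentation yields $c\in J(\Bbbk)=0$, a contradiction.
\end{proof}

\subsection{Primitivity}
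From now on $\Bbbk$ is a field. We first prove the necessary condition \cite[Proposition~4.9]{St16}.

\begin{Prop}\label{p:orbit}
If $A$ is primitive, then some orbit of $\G$ is $\Bbbk$-dense.
\end{Prop}
\begin{proof}
Let $M=Am$ be a faithful simple module. By Lemma~\ref{l:local}, applied to the annihilator of $m$, there is a unit $x$ such that $\chi_Wm\neq0$ for all compact open neighborhoods $W$ of $x$. The elements of $A$ vanishing on $\dom\inv(\mathcal O_x)$ form an ideal $I$. Suppose that $I\neq0$. Then $Im\supseteq IAm=IM=M$, and so $m=am$ for some $a=\sum_ic_i\chi_{U_i}\in I$ with $U_i\in\Bis_c(\G)$.

Choose a compact open neighborhood $W$ of $x$ that misses each $\ran(U_i)$ not containing $x$ and lies inside each $\ran(U_i\cap U_j)$ containing $x$. Then $WU_i=\emptyset$ if $U_i$ has no arrow with range $x$, and $WU_i=WU_j$ if $U_i$ and $U_j$ share such an arrow. For each arrow $g$ with range $x$, the $c_i$ with $g\in U_i$ add up to $a(g)=0$. Hence $\chi_Wa=\sum_ic_i\chi_{WU_i}=0$, and so $\chi_Wm=0$, a contradiction.
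\end{proof}

Both sufficient conditions come from the next lemma.

\begin{Lemma}\label{l:comax}
Suppose that, for some unit $x$, there is a proper left ideal $\mathfrak m$ of $\Bbbk G_x$ with $I_x+\mathfrak m=\Bbbk G_x$ for every non-zero ideal $I$ of $A$. Then $A$ is primitive.
\end{Lemma}
\begin{proof}
Let $p$ be the characteristic function of a compact open neighborhood of $x$, so that $p=p^2\in B$ and $\rho(p)=1$. The left ideal $L=\{a\in A\mid\rho(Aa)\subseteq\mathfrak m\}$ omits $p$. By Lemma~\ref{l:restrict}(1), it contains $a-ap$ for all $a\in A$, and it contains each $b\in B$ with $\rho(b)\in\mathfrak m$.

By Zorn's lemma, choose a left ideal $N\supseteq L$ maximal subject to $p\notin N$. The identity $a=(a-ap)+ap$ shows that any larger left ideal is $A$, so that $A/N$ is simple. It also shows that the annihilator $I$ of $A/N$ lies in $N$. If $I\neq0$, then there is $b\in I\cap B$ with $1-\rho(b)\in\mathfrak m$. But then $p=(p-b)+b\in L+I\subseteq N$. Hence $I=0$.
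\end{proof}

\begin{Thm}[{\cite[Theorem~4.10]{St16}}]
The algebra of an effective Hausdorff ample groupoid over a field is primitive if and only if the groupoid has a dense orbit.
\end{Thm}
\begin{proof}
Necessity follows from Proposition~\ref{p:orbit}. Let $\mathcal O_x$ be dense. A non-zero ideal $I$ contains some $\chi_V$ as in Proposition~\ref{p:unique}. If $U\in\Bis_c(\G)$ contains an arrow from $x$ into $V$, then $1=\rho(\chi_{U^*VU})\in I_x$. So Lemma~\ref{l:comax} applies with $\mathfrak m=0$.
\end{proof}

\begin{Thm}[{\cite[Theorem~4.11]{St16}}]
Let $\Bbbk$ be a field and let $x$ be a unit of an ample groupoid $\G$ whose orbit is $\Bbbk$-dense. Then primitivity of $\Bbbk G_x$ implies that of $\Bbbk\G$, and the two are equivalent when $x$ is isolated.
\end{Thm}
\begin{proof}
Let $\mathfrak m$ be the annihilator of a non-zero vector in a faithful simple $\Bbbk G_x$-module. It is a maximal left ideal containing no non-zero ideal. By Lemma~\ref{l:restrict}, $I_x$ is a non-zero ideal whenever $I$ is, and so Lemma~\ref{l:comax} applies.

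Now let $x$ be isolated and put $p=\chi_{\{x\}}$. Since $pap$ is the restriction of $a$ to $G_x$, the map $\rho$ identifies $pAp$ with $\Bbbk G_x$. If $M$ is a faithful simple $A$-module, then $pM$ is a faithful $pAp$-module. It is simple because $pApm=pAm=pM$ for $0\neq m\in pM$.
\end{proof}

\section{Applications to inverse semigroups}\label{s:inverse}
Let $S$ be an inverse semigroup with zero. We use the terminology of~\cite{St16}. Thus $S$ is \emph{Hausdorff} if the common lower bounds of any two elements form a finitely generated lower set. A finite set $F$ of idempotents below an idempotent $e$ \emph{covers} $e$ if every idempotent $z$ with $ez\neq0$ satisfies $fz\neq0$ for some $f\in F$. Finally, $S$ is \emph{tight} if every cover of a non-zero idempotent $e$ contains $e$.

These two hypotheses supply the element needed in Lemma~\ref{l:shorten}.

\begin{Lemma}\label{l:disjoint}
Let $S$ be Hausdorff and tight, and let $0\neq a\in\Bbbk_0S$. Then there is an idempotent $e\in S$ such that $ae\neq0$ and the elements of $\supp(ae)$ are pairwise disjoint.
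\end{Lemma}
\begin{proof}
Let $s$ be maximal in $\supp a$. The elements lying below both $s$ and some other member of $\supp a$ form a lower set with a finite generating set $Z$. For $z\in Z$ we have $z<s$ by maximality, and hence $z^*z<s^*s$. Call an idempotent $e$ \emph{good} if $0\neq e\leq s^*s$ and $ze=0$ for all $z\in Z$. Good idempotents exist because, by tightness, $\{z^*z\mid z\in Z\}$ does not cover $s^*s$.

If $e$ is good, then $se\neq0$. Moreover, $se\neq te$ for all other $t\in\supp a$; otherwise $se\leq z$ for some $z\in Z$, whence $se\leq ze=0$. Thus $ae\neq0$.

Choose a good $e$ with $|\supp(ae)|$ least. Suppose that distinct elements $t,t'\in\supp(ae)$ have a common lower bound $w\neq0$. Then $f=w^*w$ is a non-zero idempotent below $e$, and so is good. Since $tf=w=t'f$, the element $af=(ae)f$ has smaller support than $ae$, a contradiction.
\end{proof}

\begin{Thm}[{\cite[Theorem~5.14]{St16}}]\label{t:munn}
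For a Hausdorff inverse semigroup $S$ with zero and a field $\Bbbk$, the algebra $\Bbbk_0S$ is simple if and only if $S$ is congruence-free and tight.
\end{Thm}
\begin{proof}
Suppose that $S$ is congruence-free, hence disjunctive, and tight. By Lemmas~\ref{l:disjoint} and~\ref{l:shorten}, a non-zero ideal $I$ of $\Bbbk_0S$ contains a non-zero element of $S$. The congruence on $S$ defined by $s-t\in I$ is therefore not equality. So it is universal, that is, $I=\Bbbk_0S$.

Conversely, let $\Bbbk_0S$ be simple; in particular, $S\neq\{0\}$. A non-universal congruence $\equiv$ induces a non-zero homomorphism $\Bbbk_0S\to\Bbbk_0[S/{\equiv}]$. This must be injective, and so $\equiv$ is equality. Thus $S$ is congruence-free.

Suppose that $F$ covers $e\neq0$ and $e\notin F$. Put $a=\prod_{f\in F}(e-f)$. Then $ea=ae=a$ and $af=0$ for $f\in F$. The coefficient of $e$ in $a$ is $1$, so by simplicity $e=\sum_{i=1}^nc_iu_iav_i$ with $c_i\in\Bbbk$ and $u_i,v_i\in S$. Choose an idempotent $0\neq w\leq e$ with $av_iw=0$ for as many $i$ as possible. As $ew\neq0$, there is $j$ with $av_jw\neq0$; put $v=v_jw$. Then $evv^*\neq0$, and so $fv\neq0$ for some $f\in F$. Hence $w'=v^*fv$ is a non-zero idempotent below $w$. We have $av_jw'=afv=0$, and $av_iw'=0$ whenever $av_iw=0$. This contradicts the choice of $w$. Thus $S$ is tight.
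\end{proof}

\begin{Rmk}
In the terminology of~\cite{SS}, an element $a\in\Bbbk_0S$ is non-singular if there is an idempotent $e\neq0$ with $af\neq0$ for all idempotents $0\neq f\leq e$. The last paragraph of the proof of Lemma~\ref{l:disjoint} applies to any such $a$, with these $f$ as the good idempotents. So if $S$ is congruence-free, whether Hausdorff or not, every non-singular element generates $\Bbbk_0S$ as an ideal. This proves the sufficiency half of \cite[Theorem~B]{SS}: $\Bbbk_0S$ is simple if $S$ is congruence-free and $0$ is the only singular element.
\end{Rmk}

\end{document}
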